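\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Bim}{\operatorname{Bimod}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Weak Hopf algebras in characteristic two]
{On the antipode of a semisimple weak Hopf algebra in characteristic two}
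\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic $2$ the sum of the self-dual simple objects
of a pivotal fusion category underlies a semisimple object of the Drinfeld
center. The same method shows that a connected semisimple weak Hopf algebra
with commutative bases satisfies $S^2=\id$ if and only if its
representation category is pivotal and all its simple objects have squared
norm $1$. Cosemisimplicity is not assumed. This reduces Kaplansky's fifth
conjecture in characteristic $2$ to two conditions that do not involve the
fiber functor, but does not settle it.
\end{abstract}
\maketitle

\section{Introduction}

Weak Hopf algebras \cite{BNSz} provide an algebraic description of fusion
categories together with their module categories \cite{O1}. In \cite{N},
D.~Nikshych extended to them Radford's formula for $S^4$ and the
Larson--Radford formula for $\Tr(S^2)$, and used the latter to compare
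semisimplicity with cosemisimplicity. In characteristic $0$ these two
properties were shown to be equivalent in \cite{ENO}.

Much less is known in characteristic $p>0$, even for ordinary Hopf
algebras. Kaplansky's fifth conjecture \cite{K} asserts that $S^2=\id$ in
every semisimple Hopf algebra $H$. R.~Larson and D.~Radford proved it in
characteristic $0$ \cite{LR1,LR2}. It also holds if $H$ is cosemisimple
\cite{EG}, and if $p$ is large compared with $\dim H$ \cite{So,EG}.
The proof in \cite{EG} lifts $H$ to characteristic $0$, and this step needs
the global dimension of $\Rep(H)$ to be non-zero.

Over $\mathbb{C}$ the problem can be divided into two parts. First,
$\Rep(H)$ has a pivotal structure whose dimensions are the
Frobenius--Perron dimensions \cite[Section 8]{ENO}. Second, every module
category is compatible with such a pivotal structure \cite{Sch}. Both parts
rest on positivity. In this paper we prove an analogue of the second part
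in characteristic $2$, where the global dimension is allowed to vanish and
no lifting is used.

\begin{theorem}\label{main}
Let $H$ be a connected semisimple weak Hopf algebra with commutative bases
over an algebraically closed field of characteristic $2$. Then $S^2=\id$
if and only if
\begin{enumerate}
\item[(i)] $\Rep(H)$ admits a pivotal structure, and
\item[(ii)] every simple object of $\Rep(H)$ has squared norm $1$.
\end{enumerate}
\end{theorem}

In place of positivity we use the fact that $\Hom(\one,V\otimes V)$ has
dimension at most one for a simple object $V$. The same fact gives a
structural result on self-dual objects, in which condition (ii) acquires a
natural meaning.

\begin{theorem}\label{FS}
Let $\C$ be a pivotal fusion category over an algebraically closed field of
characteristic $2$. The direct sum of the self-dual simple objects of $\C$,
each taken once, underlies a semisimple object $U$ of the center $\Z(\C)$.
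The unit object of $\Z(\C)$ is a summand of $U$ if and only if every simple
object of $\C$ has squared norm $1$.
\end{theorem}

These results fall short of Kaplansky's conjecture. We have not been able
to show that (i) and (ii) hold for every semisimple Hopf algebra, and the
method does not extend to odd characteristic.

Several ingredients come from earlier work. The description of
Frobenius--Schur indicators by rotation operators is due to \cite{KSZ,NS}.
Passing from a cyclic group action to its Tate cohomology is the idea
behind Ostrik's Frobenius functor \cite{O2}, which is defined for symmetric
categories. The functors of Lemma~\ref{center} are a form of Kaledin's
trace functors \cite{Ka}. Our use of the diagonal of an invariant bilinear
form is modeled on Fong's lemma \cite{F}. For the category of vector spaces
graded by a finite group, $U$ is the involution module studied by J.~Murray
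\cite{M}. The behavior of integrals and of involutivity under twisting was
studied in \cite{AEGN}.

Section 2 contains notation and background. In Section 3 we construct $U$
and prove Theorem~\ref{FS}. Theorem~\ref{main} is proved in Section 4. In
Section 5 we apply it to Hopf algebras, module categories and dynamical
twists.

\section{Preliminaries}

Unless stated otherwise, the ground field $k$ is algebraically closed of
characteristic $2$. Thus every scalar has a unique square root, and
\begin{equation}\label{trsq}
\Tr(x^2)=\Tr(x)^2
\end{equation}
for every square matrix $x$. Our reference for tensor categories is
\cite{EGNO}.

\subsection*{Pivotal categories}
Let $\C$ be a pivotal fusion category. By \cite[Theorem 2.2]{NS} we may
assume that it is strict, so that $X^{**}=X$ and
$(X\otimes Y)^*=Y^*\otimes X^*$. We write $b_X:\one\to X\otimes X^*$ and
$e_X:X^*\otimes X\to\one$ for the coevaluation and evaluation, and
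$d(X)=e_{X^*}b_X$ for the dimension.

If $X$ is simple then $d(X)\neq0$, because $\one$ occurs exactly once in
$X\otimes X^*$. The \emph{squared norm} $|X|^2=d(X)d(X^*)$ does not depend
on the pivotal structure \cite{ENO}. The structure is \emph{spherical} if
$d(X)=d(X^*)$ for all $X$. In that case the left and right categorical
traces agree, and we denote them by $\tr$. Moreover, the value of a closed
diagram then depends only on its isotopy class in the sphere.

For $v\in\Hom(\one,X\otimes Y)$ define its \emph{rotation}
\[
r_X(v)=(e_X\otimes\id_Y\otimes\id_X)(\id_{X^*}\otimes v\otimes\id_X)\,b_{X^*}
\in\Hom(\one,Y\otimes X).
\]
It is natural in $X$ and $Y$, and satisfies \cite{NS}
\begin{equation}\label{rot}
r_{X\otimes X'}=r_{X'}r_X,\qquad r_Yr_X(v)=v,\qquad r_X(b_X)=b_{X^*}.
\end{equation}
By semisimplicity, the pairing
\[
\Hom(\one,X)\times\Hom(\one,X^*)\to k,\qquad \la v,w\ra=w^*v,
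\]
is non-degenerate. It satisfies $\la fv,w\ra=\la v,f^*w\ra$.

\begin{lemma}\label{spherical}
The category $\C$ admits a spherical structure. For such a structure,
\begin{equation}\label{inv}
\la r_Xv,\,r_{Y^*}w\ra=\la v,w\ra
\end{equation}
for all $v\in\Hom(\one,X\otimes Y)$ and $w\in\Hom(\one,Y^*\otimes X^*)$.
\end{lemma}
\begin{proof}
Write $v=(\id\otimes s)b_X$ and $w^*=e_{X^*}(\id\otimes t)$, where
$s:X^*\to Y$ and $t:Y\to X^*$. The two sides of \eqref{inv} are the two
categorical traces of $ts$, which proves the second assertion.

For an arbitrary pivotal structure and simple $X$, the same computation
shows that the left side equals $\chi(X)\la v,w\ra$, where
$\chi(X)=d(X^*)/d(X)$. Let $X_1,X_2,X_3$ be simple with
$\Hom(\one,X_1\otimes X_2\otimes X_3)\ne0$. Rotating three times a pair
$v,w$ with $\la v,w\ra\neq0$, we return to the same pair. Hence
$\chi(X_1)\chi(X_2)\chi(X_3)=1$.

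So $\chi$ is a tensor automorphism of the identity functor, and by
uniqueness of square roots so is $\chi^{1/2}$. Multiplying the pivotal
structure by $\chi^{1/2}$ replaces $d(X)$ by $(d(X)d(X^*))^{1/2}$ for
simple $X$. The new structure is spherical.
\end{proof}

For a spherical structure and a simple object $X$, the conditions
$|X|^2=1$ and $d(X)=1$ are equivalent.

\subsection*{The center}
A \emph{cyclic functor} on $\C$ is a $k$-linear functor $\Phi$ from $\C$ to
finite dimensional vector spaces, together with natural isomorphisms
$\tau_{X,Y}:\Phi(X\otimes Y)\to\Phi(Y\otimes X)$ such that
\begin{equation}\label{hex}
\tau_{X\otimes X',Y}=\tau_{X',Y\otimes X}\,\tau_{X,X'\otimes Y}.
\end{equation}
Morphisms of cyclic functors are natural transformations commuting with
$\tau$.

\begin{lemma}\label{center}
The assignment $U\mapsto\Hom_\C(U,-)$ is an anti-equivalence between
$\Z(\C)$ and the category of cyclic functors. The unit object corresponds
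to $\Hom(\one,-)$ with $\tau_{X,Y}=r_X$.
\end{lemma}
\begin{proof}
Since $\C$ is a fusion category, every linear functor $\Phi$ is represented
by an object $U$. By duality,
\[
\Phi(X\otimes Y)=\Hom(X^*\otimes U,Y),\qquad
\Phi(Y\otimes X)=\Hom(U\otimes X^*,Y).
\]
By the Yoneda lemma, $\tau$ amounts to a natural isomorphism
$U\otimes X^*\to X^*\otimes U$. Equation \eqref{hex} says that it is
multiplicative in $X$, that is, a half-braiding. Morphisms are identified
in the same way, and the trivial half-braiding on $\one$ gives $r_X$.
\end{proof}

\subsection*{Weak Hopf algebras with commutative bases}
Let $R=k^n$, with minimal idempotents $p_1,\dots,p_n$. An object of the
category $\Bim(R)$ of finite dimensional $R$-bimodules is a bigraded space
$M=\bigoplus M_{ij}$, and
\[
(M\otimes N)_{il}=\bigoplus_j M_{ij}\otimes N_{jl},\qquad
(M^*)_{ij}=(M_{ji})^*.
\]
The usual identification $M^{**}=M$ is the \emph{standard} pivotal
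structure.

Let $H$ be a semisimple weak Hopf algebra with target base $H_t=R$. We call
$H$ \emph{connected} if the unit object of $\Rep(H)$ is simple, so that
$\Rep(H)$ is a fusion category. There is a forgetful tensor functor
$\Rep(H)\to\Bim(R)$. The dual of a module $V$ is the linear dual with $H$
acting through $S$, and its evaluation and coevaluation are those of
$\Bim(R)$ \cite{NTV}. Thus $V^{**}$ is $V$ with the action twisted by
$S^2$. In particular, $S^2=\id$ if and only if the standard map
$V\to V^{**}$ is $H$-linear for every $V$.

\section{The Frobenius--Schur object}

In this section $\C$ is a spherical fusion category. By
Lemma~\ref{spherical} this is no loss of generality in Theorem~\ref{FS}.

\subsection*{Construction}
By \eqref{rot}, the rotation $r_X$ is an involution of
$\Hom(\one,X\otimes X)$, which we denote by $\rho$. Put
\[
\Phi(X)=\operatorname{Ker}(1+\rho)/\operatorname{Im}(1+\rho),
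\]
and write $[v]$ for the class of a $\rho$-invariant vector $v$. We make
$\Phi(X)$ a vector space by the rule $\lambda\cdot[v]=[\lambda^2v]$. For
$f:X\to X'$ put $\Phi(f)[v]=[(f\otimes f)v]$.

\begin{proposition}\label{cyclic}
The functor $\Phi$ is cyclic with respect to $\tau_{X,Y}[v]=[r_Xv]$. For a
simple object $V$, the space $\Phi(V)$ is one-dimensional if $V\cong V^*$,
and is zero otherwise.
\end{proposition}
\begin{proof}
Naturality of the rotation shows that $\Phi(f)$ is well defined. It also
shows that
\[
(f\otimes f'+f'\otimes f)v=(1+\rho)\bigl((f\otimes f')v\bigr)
\qquad\text{if }\rho v=v.
\]
Hence $\Phi(f+f')=\Phi(f)+\Phi(f')$. Our choice of scalar multiplication
makes $\Phi$ a $k$-linear functor.

The involution $\rho$ equals $r_Yr_X$ on
$\Hom(\one,X\otimes Y\otimes X\otimes Y)$, and equals $r_Xr_Y$ on
$\Hom(\one,Y\otimes X\otimes Y\otimes X)$. The map $r_X$ from the first
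space to the second intertwines them. So it induces a natural map
$\tau_{X,Y}$, with inverse $\tau_{Y,X}$. Equation \eqref{hex} follows from
\eqref{rot}.

Finally, $\Hom(\one,V\otimes V)$ is one-dimensional if $V\cong V^*$, and is
zero otherwise. An involution of a line in characteristic $2$ is the
identity, so $\Phi(V)$ has the same dimension.
\end{proof}

\begin{definition}
The object $U\in\Z(\C)$ corresponding to $\Phi$ under Lemma~\ref{center} is
called the \emph{Frobenius--Schur object} of $\C$.
\end{definition}

By Proposition~\ref{cyclic}, the underlying object of $U$ is
$\bigoplus_{V\in\Sigma}V$, where $\Sigma$ is the set of isomorphism classes
of self-dual simple objects.

\subsection*{Semisimplicity}

\begin{proposition}\label{ss}
The object $U$ is semisimple.
\end{proposition}
\begin{proof}
By \eqref{inv}, the pairing between $\Hom(\one,X\otimes X)$ and
$\Hom(\one,X^*\otimes X^*)$ is $\rho$-invariant. The annihilator of
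$\operatorname{Ker}(1+\rho)$ is therefore $\operatorname{Im}(1+\rho)$. We
obtain a non-degenerate pairing between $\Phi(X)$ and $\Phi(X^*)$, for
which $\Phi(f)$ and $\Phi(f^*)$ are adjoint.

Let $[v]\in\Phi(X\otimes Y)$ and $[w]\in\Phi(Y^*\otimes X^*)$. Since $w$ is
$\rho$-invariant, $r_{Y^*\otimes X^*\otimes Y^*}w=r_{Y^*}w$. So \eqref{inv}
gives
\begin{equation}\label{tauinv}
\la\tau_{X,Y}[v],\,\tau_{Y^*,X^*}[w]\ra=\la[v],[w]\ra .
\end{equation}

Now let $\Psi$ be a cyclic subfunctor of $\Phi$, and let
$\Psi^\perp(X)\subseteq\Phi(X)$ be the annihilator of $\Psi(X^*)$. By
\eqref{tauinv}, $\Psi^\perp$ is again a cyclic subfunctor. For
$V\in\Sigma$ the space $\Phi(V)$ is a line and $V\cong V^*$. Hence exactly
one of $\Psi(V)$ and $\Psi^\perp(V)$ is non-zero. It follows that
$\Phi=\Psi\oplus\Psi^\perp$. Thus every cyclic subfunctor of $\Phi$ has a
complement, and Lemma~\ref{center} finishes the proof.
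\end{proof}

\subsection*{The unit summand}
The next lemma is also the main step in the proof of Theorem~\ref{main}.

\begin{lemma}\label{key}
Suppose that $d(W)=1$ for every simple object $W$. Let $Y$ be an object,
let $E=Y\otimes Y^*$, and let $f:E\to V$ be a morphism to a simple object
$V\not\cong\one$. Then
\[
(f\otimes f)\,b_E=0 \qquad\text{in }\Hom(\one,V\otimes V).
\]
\end{lemma}
\begin{proof}
Note that $E^*=E$. We first claim that every $\varphi\in\End(E)$ satisfies
\begin{equation}\label{square}
e_E(\varphi\otimes\varphi)b_E=(e_{Y^*}\,\varphi\, b_Y)^2 .
\end{equation}
Turn $\varphi$ by a right angle, that is, put
\[
\hat\varphi=(e_Y\otimes\id_{Y^*\otimes Y})
(\id_{Y^*}\otimes\varphi\otimes\id_Y)
(\id_{Y^*\otimes Y}\otimes b_{Y^*})\in\End(Y^*\otimes Y).
\]
The inputs of $\hat\varphi$ are the two left legs of $\varphi$, and its
outputs are the two right legs.

The diagram of $e_E(\varphi\otimes\varphi)b_E$ consists of two copies of
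$\varphi$, with the right legs of each joined to the left legs of the
other. In the diagram of $e_{Y^*}\varphi b_Y$, the right legs of $\varphi$
are joined to its own left legs. By sphericity,
\[
e_E(\varphi\otimes\varphi)b_E=\tr(\hat\varphi^2),\qquad
e_{Y^*}\varphi b_Y=\tr(\hat\varphi).
\]
Let $\hat\varphi_W$ be the operator induced by $\hat\varphi$ on
$\Hom(W,Y^*\otimes Y)$. Since $d(W)=1$, equation \eqref{trsq} gives
\[
\tr(\hat\varphi^2)=\sum_W\Tr(\hat\varphi_W^2)
=\Bigl(\sum_W\Tr(\hat\varphi_W)\Bigr)^2=\tr(\hat\varphi)^2,
\]
where $W$ runs over the simple objects. This proves \eqref{square}.

Put $w=(f\otimes f)b_E$. If $V$ is not self-dual, then $w=0$. Otherwise
choose an isomorphism $j:V\to V^*$ and apply \eqref{square} to
$\varphi=f^*jf$. Since $fb_Y\in\Hom(\one,V)=0$, we get
\[
\la(j\otimes j)w,\,w\ra=e_E(\varphi\otimes\varphi)b_E=0 .
\]
The left side is the value of a non-degenerate pairing between two lines.
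Therefore $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FS}]
In view of Propositions~\ref{cyclic} and~\ref{ss}, only the last assertion
remains. By the Yoneda lemma, every natural transformation
$\Hom(\one,-)\to\Phi$ is a multiple of $\iota:v\mapsto[v\otimes v]$. Since
$U$ is semisimple, the unit object is a summand of $U$ if and only if
$\iota$ commutes with $\tau$.

Every morphism $\one\to Y^*\otimes X$ has the form $(\id\otimes s)b_{Y^*}$.
By naturality and additivity, it therefore suffices to test this condition
on $b_{Y^*}$ for simple $Y$. We have $r_{Y^*}(b_{Y^*})=b_Y$ and
$r_{Y^*}(b_{Y^*}\otimes b_{Y^*})=b_E$, where $E=Y\otimes Y^*$. So the
condition reads
\begin{equation}\label{unit}
[b_E]=[b_Y\otimes b_Y]\qquad\text{in }\Phi(E).
\end{equation}
Applying $\Phi(e_{Y^*})$ to \eqref{unit} gives $d(Y)=d(Y)^2$, whence
$d(Y)=1$.

Conversely, suppose that all simple objects have dimension $1$. It is
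enough to check \eqref{unit} after applying $\Phi(f)$, for each morphism
$f:E\to V$ to a simple object. If $V=\one$, then $f$ is a multiple of
$e_{Y^*}$, and the two sides agree. If $V\not\cong\one$, then the left side
becomes zero by Lemma~\ref{key}, and the right side becomes zero because
$fb_Y=0$.
\end{proof}

\begin{corollary}
The set $\Sigma$ has a partition such that the sum of each part underlies a
simple object of $\Z(\C)$. In particular, $\sum_{V\in\Sigma}[V]$ is central
in the Grothendieck ring of $\C$.
\end{corollary}

\begin{example}\label{examples}
For the category of vector spaces graded by a finite group, the parts are
the conjugacy classes of elements of order at most $2$.

For a Tambara--Yamagami category of a group of odd order, with
non-invertible simple object $m$, all squared norms equal $1$ and the
global dimension is zero. The parts are $\{\one\}$ and $\{m\}$.

For the Fibonacci category, with $X\otimes X=\one\oplus X$, the dimension
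$d(X)$ is a primitive cube root of unity. The only half-braiding on $\one$
is the trivial one, so $U$ is simple.
\end{example}

\section{The square of the antipode}

Let $\C$ be a fusion category and let $F:\C\to\Bim(R)$ be a tensor functor,
where $R=k^n$. We write $X_{ij}$ for $F(X)_{ij}$, and put
$X_{i\bullet}=\bigoplus_jX_{ij}$.

\subsection*{Automorphisms of a tensor functor}

\begin{lemma}\label{diag}
Every tensor automorphism $\gamma$ of $F$ acts diagonalizably on each
$F(X)$.
\end{lemma}
\begin{proof}
The unipotent parts of the operators $\gamma_X$ form a tensor automorphism
of $F$. Its order is a power of $2$, since $\C$ has finitely many simple
objects. So it suffices to show that a tensor automorphism $t$ with $t^2=1$
is trivial.

Let $N(X)$ be the matrix with entries $\dim X_{ij}$. Let $N'(X)_{ij}$ be
the number of Jordan blocks of size one of $t$ on $X_{ij}$. A block of size
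two is a free $k[\mathbb{Z}/2]$-module, and a tensor product with a free
module is free. Hence both $N$ and $N'$ are unital representations of the
Grothendieck ring, and $0\le N'(X)\le N(X)$ entrywise.

The regular element $\Omega=\sum_V\FP(V)[V]$ satisfies
$[X]\Omega=\Omega[X]=\FP(X)\Omega$ \cite[Section 3.3]{EGNO}. Let $x$ be the
sum of the rows of $N(\Omega)$, and let $y$ be the sum of the columns of
$N'(\Omega)$. Both vectors have strictly positive entries, because $\one$
occurs in $\Omega$. We have
\[
xN(X)y=\FP(X)\,xy=xN'(X)y .
\]
Therefore $N(X)=N'(X)$ for all $X$, which means that $t=1$.
\end{proof}

\subsection*{Tensor functors are pivotal}

\begin{theorem}\label{functor}
Let $\C$ be a spherical fusion category in which every simple object has
dimension $1$. Then every tensor functor $F:\C\to\Bim(R)$ carries the
spherical structure of $\C$ to the standard pivotal structure. Moreover,
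$\dim Y_{i\bullet}$ is odd for every simple $Y$ and every $i$.
\end{theorem}
\begin{proof}
Identify $F(X^*)$ with $F(X)^*$ in such a way that $F(b_X)$ and $F(e_X)$
are the standard maps. The two pivotal structures differ by a tensor
automorphism $\gamma$ of $F$, which is determined by
\[
F(b_{X^*})(p_l)=\sum_c x^c\otimes\gamma x_c .
\]
Here $\{x_c\}$ is a homogeneous basis of $\bigoplus_jX_{jl}$, and $\{x^c\}$
is the dual basis. It follows that
\begin{equation}\label{dim}
d(X)=\Tr(\gamma^{-1}|_{X_{i\bullet}})\qquad\text{for every }i.
\end{equation}
We must show that $\gamma=1$.

Fix a simple object $Y$ and an index $i$, and put $E=Y\otimes Y^*$. Then
\[
E_{ii}=\bigoplus_l\End(Y_{il})
\]
is an algebra with unit $1=F(b_Y)(p_i)$. Let $\gamma_i\in E_{ii}$ be the
restriction of $\gamma_Y$ to $Y_{i\bullet}$. Since $\gamma$ is a tensor
automorphism, $\gamma_E$ acts on $E_{ii}$ as conjugation by $\gamma_i$. By
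Lemma~\ref{diag}, $\gamma_i$ has a square root $\eta$ which is a polynomial
in $\gamma_i$. We claim that
\begin{equation}\label{eta}
F(f)(\eta)=0\quad\text{for every }f:E\to V\text{ with $V$ simple and }
V\not\cong\one .
\end{equation}

By Lemma~\ref{diag}, the space $(V_{ii})^*$ is spanned by functionals $\xi$
such that $\xi\circ\gamma_V=\lambda\xi$ for some $\lambda\in k$. Fix such a
$\xi$, and put $\psi=\xi\circ F(f)|_{E_{ii}}$. We need to show that
$\psi(\eta)=0$. Naturality of $\gamma$ gives
\[
\psi(\gamma_ix\gamma_i^{-1})=\lambda\psi(x),\qquad x\in E_{ii}.
\]
If $\lambda\neq1$, we are done, because $\eta$ commutes with $\gamma_i$.

Suppose that $\lambda=1$, and write $\psi(x)=\Tr(\alpha x)$ with
$\alpha\in E_{ii}$. Then $\alpha$ commutes with $\gamma_i$, and hence with
$\eta$. We have $b_E=(\id_Y\otimes b_{Y^*}\otimes\id_{Y^*})b_Y$. So the
component of $F(b_E)(p_i)$ in $E_{ii}\otimes E_{ii}$ is
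\[
z=\sum_l\sum_{a,c}u^l_{ac}\otimes\gamma_iu^l_{ca},
\]
where the $u^l_{ac}$ are matrix units of $\End(Y_{il})$. By
Lemma~\ref{key}, $(\psi\otimes\psi)(z)=0$. On the other hand, by
\eqref{trsq},
\[
(\psi\otimes\psi)(z)=\Tr(\alpha^2\gamma_i)=\Tr\bigl((\alpha\eta)^2\bigr)
=\Tr(\alpha\eta)^2=\psi(\eta)^2 .
\]
This proves \eqref{eta}.

The unit object occurs once in $E$, so the common kernel of the morphisms
$f$ in \eqref{eta} is the image of $b_Y$. Hence $\eta$ is a multiple of
$1\in E_{ii}$. So $\gamma$ acts on $Y_{i\bullet}$ by a scalar $\mu$. Now
\eqref{dim} reads $\mu=\dim Y_{i\bullet}$ in $k$. Since $\mu\ne0$, this
dimension is odd and $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (i) and (ii). By Lemma~\ref{spherical}, $\Rep(H)$ has a spherical
structure, and by (ii) all simple objects have dimension $1$. Apply
Theorem~\ref{functor} to the forgetful functor. It shows that the standard
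map $V\to V^{**}$ is the spherical structure. In particular this map is
$H$-linear, and so $S^2=\id$.

Conversely, if $S^2=\id$, then the standard maps form a pivotal structure
on $\Rep(H)$. By \eqref{dim} with $\gamma=1$, all its dimensions lie in
$\mathbb{F}_2$. The dimensions of simple objects are non-zero, so they
equal $1$.
\end{proof}

\begin{remark}
For weak Hopf algebras, condition (ii) does not follow from (i). The
Fibonacci category of Example~\ref{examples} is pivotal and has a simple
object of squared norm different from $1$. It is the representation
category of a $13$-dimensional weak Hopf algebra with base $k^2$.
\end{remark}

\section{Applications}

\subsection*{Hopf algebras}

\begin{corollary}\label{Hopf}
A semisimple Hopf algebra $H$ over $k$ satisfies $S^2=\id$ if and only if
$S^2$ has odd order and $\Tr(S^2|_J)=1$ for every minimal two-sided ideal
$J$.
\end{corollary}
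\begin{proof}
A semisimple Hopf algebra is unimodular. So by Radford's formula \cite{R},
$S^4$ is conjugation by a group-like element. If $S^2$ has odd order, then
it is a power of $S^4$. Hence it is conjugation by a group-like element
$g$, which defines a pivotal structure on $\Rep(H)$. For $J=\End(V)$ we have
\[
\Tr(S^2|_J)=\Tr(g|_V)\Tr(g^{-1}|_V)=|V|^2 .
\]
Both implications now follow from Theorem~\ref{main}.
\end{proof}

\begin{corollary}
Let $H$ be a Hopf algebra over $\mathbb{F}_2$ which is a finite product of
matrix algebras over $\mathbb{F}_2$. If $S^2$ has odd order, then
$S^2=\id$.
\end{corollary}
\begin{proof}
The traces $\Tr(S^2|_J)$ lie in $\mathbb{F}_2$. They are non-zero, being
squared norms of simple $H\otimes k$-modules. Apply Corollary~\ref{Hopf} to
$H\otimes k$.
\end{proof}

\subsection*{Module categories and dynamical twists}

\begin{corollary}
Let $\C$ be a pivotal fusion category whose simple objects have squared
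norm $1$, and let $\mathcal{M}$ be a finite semisimple $\C$-module
category. Then $Y\otimes M$ has odd length for all simple $Y\in\C$ and
$M\in\mathcal{M}$.
\end{corollary}
\begin{proof}
Let $M_1,\dots,M_n$ be the simple objects of $\mathcal{M}$. The action
defines a tensor functor $\C\to\Bim(k^n)$ with
$Y_{ij}=\Hom(M_i,Y\otimes M_j)$. The length of $Y\otimes M_i$ equals
$\dim(Y^*)_{i\bullet}$, which is odd by Lemma~\ref{spherical} and
Theorem~\ref{functor}.
\end{proof}

A dynamical twist of a Hopf algebra $K$ produces a weak Hopf algebra
$H_\Theta$ with commutative bases, such that $\Rep(H_\Theta)$ is tensor
equivalent to $\Rep(K)$ \cite{EN}. In characteristic $0$, and for
semisimple $K$, it was shown in \cite{N} that
$\Tr(S_\Theta^2)=\dim H_\Theta$. In characteristic $2$ we can determine
$S_\Theta^2$ itself.

\begin{corollary}
Let $K$ be a semisimple Hopf algebra over $k$ with $S^2=\id$. Then
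$S_\Theta^2=\id$ for every dynamical twist of $K$.
\end{corollary}
\begin{proof}
Conditions (i) and (ii) of Theorem~\ref{main} hold for $K$, and depend only
on the tensor category of modules.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, Kaplansky's fifth conjecture in characteristic $2$
is equivalent to the assertion that every fusion category with a fiber
functor is pivotal and has all squared norms equal to $1$. We do not know
whether this holds.

In odd characteristic $p$, equation \eqref{trsq} leads to the spaces
$\Hom(\one,V^{\otimes p})$. These need not be lines, so the final steps of
Proposition~\ref{ss} and Lemma~\ref{key} are not available.
\end{remark}

\begin{thebibliography}{AEGN}

\bibitem[AEGN]{AEGN} E.~Aljadeff, P.~Etingof, S.~Gelaki, D.~Nikshych,
\emph{On twisting of finite-dimensional Hopf algebras},
J. Algebra \textbf{256} (2002), 484--501.

\bibitem[BNSz]{BNSz} G.~B\"ohm, F.~Nill, K.~Szlach\'anyi,
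\emph{Weak Hopf algebras I. Integral theory and $C^*$-structure},
J. Algebra \textbf{221} (1999), 385--438.

\bibitem[EG]{EG} P.~Etingof, S.~Gelaki,
\emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in
positive characteristic}, Internat. Math. Res. Notices (1998), 851--864.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[EN]{EN} P.~Etingof, D.~Nikshych,
\emph{Dynamical quantum groups at roots of $1$},
Duke Math. J. \textbf{108} (2001), 135--168.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik,
\emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[F]{F} P.~Fong,
\emph{On decomposition numbers of $J_1$ and $R(q)$},
Symposia Mathematica XIII (1974), 415--422.

\bibitem[Ka]{Ka} D.~Kaledin, \emph{Trace theories and localization},
Contemp. Math. \textbf{643} (2015), 227--262.

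\bibitem[K]{K} I.~Kaplansky, \emph{Bialgebras},
University of Chicago Lecture Notes, 1975.

\bibitem[KSZ]{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu,
\emph{On higher Frobenius--Schur indicators},
Mem. Amer. Math. Soc. \textbf{181} (2006), no.~855.

\bibitem[LR1]{LR1} R.~Larson, D.~Radford,
\emph{Semisimple cosemisimple Hopf algebras},
Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LR2]{LR2} R.~Larson, D.~Radford,
\emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$
are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem[M]{M} J.~Murray, \emph{Projective modules and involutions},
J. Algebra \textbf{299} (2006), 616--622.

\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg,
\emph{Higher Frobenius--Schur indicators for pivotal categories},
Contemp. Math. \textbf{441} (2007), 63--90.

\bibitem[N]{N} D.~Nikshych, \emph{On the structure of weak Hopf algebras},
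Adv. Math. \textbf{170} (2002), 257--286.

\bibitem[NTV]{NTV} D.~Nikshych, V.~Turaev, L.~Vainerman,
\emph{Invariants of knots and $3$-manifolds from quantum groupoids},
Topology Appl. \textbf{127} (2003), 91--123.

\bibitem[O1]{O1} V.~Ostrik,
\emph{Module categories, weak Hopf algebras and modular invariants},
Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[O2]{O2} V.~Ostrik,
\emph{On symmetric fusion categories in positive characteristic},
Selecta Math. \textbf{26} (2020), Paper No.~36.

\bibitem[R]{R} D.~Radford,
\emph{The order of the antipode of a finite dimensional Hopf algebra is
finite}, Amer. J. Math. \textbf{98} (1976), 333--355.

\bibitem[Sch]{Sch} G.~Schaumann,
\emph{Traces on module categories over fusion categories},
J. Algebra \textbf{379} (2013), 382--425.

\bibitem[So]{So} Y.~Sommerh\"auser, \emph{On Kaplansky's fifth conjecture},
J. Algebra \textbf{204} (1998), 202--224.

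\end{thebibliography}

\end{document}
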